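\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\diag}{{\rm diag}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{\bf An untuned solution to the strong CP problem\\ from modular sub-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that modular sub-groups solve the strong CP problem with positive modular weights and a non-trivial gauge kinetic function, without tuning any coupling, while reproducing all quark masses and mixings exactly. A counting rule tells when the Yukawa determinant cancels the threshold correction to the QCD angle. It is met by a $\Gamma(2)$ model whose Yukawa couplings are theta functions of weight one, and by a one-cusp model where anomaly cancellation fixes the threshold. In supergravity both models violate CP at a minimum of the standard modulus potential, where the modulus does not break supersymmetry. With the same potential this is impossible under the full modular group.
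\end{abstract}

\tableofcontents

\section{Introduction}

Modular invariance can explain why the QCD angle $\bar\theta$ is small while the CKM phase is large~\cite{FST,PP,FPST}. In a supersymmetric theory where only a modulus $\tau$ breaks CP,
\begin{equation}\label{A}
\bar\theta=\arg A,\qquad A=e^{-8\pi^2f_3}\det Y^u\det Y^d ,
\end{equation}
where $f_3$ is the QCD gauge kinetic function and $Y^{u,d}$ are the Yukawa matrices. The function $A$ is holomorphic and modular invariant, so it is constant if it has no singularities.

The first models had a constant $f_3$ and quark weights summing to zero. Feruglio, Marrone, Strumia and Titov~\cite{FMST} extended the mechanism to the positive weights and threshold corrections found in string theory. The threshold makes $e^{-8\pi^2f_3}$ a negative power of the Dedekind function $\eta(\tau)$, and the determinants must supply the opposite power. Three problems remain.
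\begin{itemize}
\item {\em Tuning.} In the model of~\cite{FMST} the determinant is a power of $\eta$ only for special couplings. We will see that they must be adjusted to one part in $10^{10}$. Liu, Ratz and Stewart~\cite{LRS} recently avoided this with non-Abelian multiplets and Yukawas of weight 2. Their model explains mass hierarchies but, as they state, does not give a realistic fit.
\item {\em Weights.} Twisted strings typically have Yukawas of weight one, and are often invariant only under a modular sub-group. Ref.~\cite{FMST} uses weights from 4 to 12, and leaves open whether $\bar\theta$ stays under control for sub-groups.
\item {\em Vacuum.} Neither model determines $\tau$. Moreover, with the super-potential suggested in~\cite{FMST}, the auxiliary field $F^\tau$ is non-zero at every CP-violating $\tau$, so that the dilaton cannot be the only source of supersymmetry breaking.
\end{itemize}

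We here address the three problems together, by assuming that the quark sector is invariant under a sub-group $\Gamma$. The simplest example rests on two identities among the Jacobi theta constants,
\begin{equation}\label{jacobi}
\vt_2\vt_3\vt_4=2\eta^3,\qquad \vt_2^4+\vt_4^4=\vt_3^4 .
\end{equation}
Suitable $\Gamma(2)$ charges force each non-zero Yukawa entry to be a multiple of $\vt_2^2$, $\vt_3^2$ or $\vt_4^2$, and each term in the determinant to contain all three. The first identity then gives $\det Y^{u,d}\propto\eta^6$ for all couplings. The second identity describes a triangle in the complex plane, whose angles generate the CKM phase. The standard modulus potential has its minimum at $\tau=\omega\equiv e^{2\pi i/3}$. This point conserves CP under the full modular group. Under $\Gamma(2)$ it does not: there the triangle is equilateral. Table~\ref{tab} compares this model, and a second one, with the earlier ones.

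\begin{table}[t]
\centering
\begin{tabular}{|l|cccc|}
\hline
 & Ref.~\cite{FMST} & Ref.~\cite{LRS} & Section~\ref{sec:G2} & Section~\ref{sec:G3}\\
\hline
Modular group & full & full & $\Gamma(2)$ & $\Gamma^3$\\
Yukawa weights & 4 to 12 & 2 & 1 & 1, 2\\
$\bar\theta$ independent of $\tau$ for all couplings & no & yes & yes & yes\\
Fits the ten quark observables & yes & no & yes & yes\\
Value of $\tau$ & fitted & free & $\omega$ & $1+i$\\
\hline
\end{tabular}
\caption{\em\label{tab} Models with positive weights and a non-trivial $f_3$. The fits refer to diagonal K\"ahler metrics. In the last two columns $\tau$ sits at a minimum of the potential.}
\end{table}

Several ingredients have precedents. Sub-groups were used in~\cite{FPST}, with constant $f_3$ and weights of both signs. Mass determinants were studied as modular forms in~\cite{CLLR}, which includes a weight-one matrix with a single coupling and determinant $\eta^6$. A CKM phase at a fixed point with $F^\tau=0$ was proposed in~\cite{BKL}, and shown in~\cite{Dent} to conflict with full modular invariance. That a smaller symmetry can evade this objection was noted in~\cite{KLM,HKNO}. These last works do not obtain $\bar\theta=0$ from the symmetry.

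Section~\ref{sec:global} gives the counting rule, the two models and an analytic fit. Section~\ref{sec:local} discusses the vacuum in supergravity.

\section{Theories with global supersymmetry}\label{sec:global}

We consider the MSSM fields, a modulus $\tau$ with $y\equiv2\,\Im\tau>0$, and a modular-invariant dilaton $S$. The theory is invariant under CP, acting as $\tau\to-\bar\tau$, and under a sub-group $\Gamma\subset{\rm PSL}(2,\mathbb Z)$ of finite index $N$. Multipliers are conveniently handled by defining, for any real $k$,
\begin{equation}
\Lambda_\gamma(\tau)^k\equiv\exp\big\{2k\,[\ln\eta(\gamma\tau)-\ln\eta(\tau)]\big\},\qquad \gamma\tau=\frac{a\tau+b}{c\tau+d}.
\end{equation}
This is unambiguous because $\eta$ has no zeros, and it equals $(c\tau+d)^k$ up to a constant phase. A matter multiplet of weight $k_M$ transforms as
\begin{equation}
M\to\Lambda_\gamma^{-k_M}\rho_M(\gamma)\,M,
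\end{equation}
with $\rho_M$ a unitary representation of $\Gamma$. The Higgs doublets are invariant. The relevant terms are
\begin{equation}\label{KW}
K\supset\sum_M\frac{|M|^2}{c_M^2\,y^{k_M}},\qquad
W\supset U^c_iY^u_{ij}(\tau)Q_jH_u+D^c_iY^d_{ij}(\tau)Q_jH_d .
\end{equation}
For one-dimensional representations, invariance of $W$ means
\begin{equation}\label{Ytr}
Y^u_{ij}(\gamma\tau)=\Lambda_\gamma^{\,k_{U^c_i}+k_{Q_j}}\,\big[\rho_{U^c_i}(\gamma)\rho_{Q_j}(\gamma)\big]^{-1}\,Y^u_{ij}(\tau),
\end{equation}
and similarly for $Y^d$. We denote by $k_q$ the weight of $\det Y^q$, and set $k_Y=k_u+k_d$. We assume that:
\begin{itemize}
\item[1.] The Yukawas are holomorphic in the upper half plane and at the cusps. {\em Every} form allowed by the symmetry is present, with an arbitrary coefficient. CP makes these coefficients real, in a basis of forms with real Fourier expansions.
\item[2.] $e^{-8\pi^2f_3}=e^{-8\pi^2\kappa_3S}g(\tau)$, where $g$ has no zeros or poles in the upper half plane and behaves as a power of $q=e^{2\pi i\tau}$ at the cusps.
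\item[3.] As in~\cite{FMST}, the vacuum expectation values of $S$ and of the Higgs doublets conserve CP.
\end{itemize}
Cancellation of the modular-QCD anomaly, including its constant phase~\cite{LRS}, requires that $g$ transforms oppositely to $\det Y^u\det Y^d$. Then $A$ is invariant. CP gives $A(-\bar\tau)=A(\tau)^*$, so a constant $A$ is real. Its sign is a discrete choice, and we will see that it can be taken positive. The K\"ahler potential does not affect $\arg A$~\cite{FST}.

\subsection{Zeros and singularities for a sub-group}\label{sec:rule}

The group $\Gamma$ has cusps $\ell=1,\dots,n_\infty$, whose widths $w_\ell$ sum to $N$. After mapping the cusp $\ell$ to $i\infty$, the local variable is $q_\ell=e^{2\pi i\tau/w_\ell}$. A non-zero form $F$ of weight $k$, with any unitary multiplier, obeys the valence formula
\begin{equation}\label{valence}
\sum_\ell\ord_\ell F+\sum_p\frac{\ord_pF}{e_p}=\frac{kN}{12}.
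\end{equation}
Here $p$ runs over the inequivalent interior points, and $e_p$ is the order of the stabiliser. Indeed $d\ln(F/\eta^{2k})$ is a meromorphic differential on the compact modular curve, so its residues sum to zero, while $\ord_\ell\,\eta^{2k}=kw_\ell/12$.

We call a Yukawa matrix {\em untuned} if $\det Y=C\,F(\tau)$, where only the constant $C\not\equiv0$ depends on the couplings, and $F$ has no zeros in the upper half plane. By assumption 2, $A$ can be a non-zero constant on an open set of couplings only if both $Y^u$ and $Y^d$ are untuned.

At each cusp, choose a flavour basis where the translation $\tau\to\tau+w_\ell$ is diagonal. Each entry is then $q_\ell^{\,r_\ell(i,j)}$ times a power series, with an exponent $0\le r_\ell(i,j)<1$ fixed by the charges. Call a permutation $\sigma$ allowed if none of the entries $Y_{i\sigma(i)}$ is forced to vanish, and define
\begin{equation}
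\nu_\ell=\min_{\sigma\ {\rm allowed}}\ \sum_i r_\ell\big(i,\sigma(i)\big).
\end{equation}
The counting rule is the following. {\em A Yukawa matrix whose determinant has weight $k$ and does not vanish identically is untuned if}
\begin{equation}\label{rule}
\sum_\ell\nu_\ell=\frac{kN}{12}.
\end{equation}
{\em If the quarks are in one-dimensional representations and $\Gamma$ has genus zero, this condition is also necessary.}

To prove sufficiency, note that $\ord_\ell\det Y\ge\nu_\ell$. Eq.s~(\ref{valence}) and (\ref{rule}) then leave no room for further zeros. So, whenever it is non-zero, $\det Y$ has order exactly $\nu_\ell$ at each cusp and no interior zeros. The ratio of the determinants for two choices of couplings is invariant and has no poles, hence it is constant.

To prove necessity, note that for one-dimensional representations different entries have independent couplings. Pick an allowed $\sigma$ and switch off all other entries. Then $\prod_iY_{i\sigma(i)}\propto F$ for all remaining couplings, so each factor spans a one-dimensional space of forms. Suppose that one factor had order $\ge1$ at a cusp. In genus zero there is an invariant function whose only singularity is a simple pole at that cusp. Multiplying by it would give a second, independent form. So each factor has order exactly $r_\ell(i,\sigma(i))$. This holds for every allowed $\sigma$, hence $\ord_\ell F=\nu_\ell$, and eq.~(\ref{valence}) gives eq.~(\ref{rule}).

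\medskip
We next include the gauge factor. When both sectors obey the rule, $A$ is an invariant function without interior zeros or poles. Its orders at the cusps are integers
\begin{equation}\label{nl}
n_\ell=\ord_\ell\,g+\nu^u_\ell+\nu^d_\ell,\qquad \sum_\ell n_\ell=0,
\end{equation}
and $A$ is constant exactly when they all vanish. This answers the question left open in~\cite{FMST}: {\em a sub-group adds $n_\infty-1$ conditions on integers, and no condition on continuous parameters. If it has one cusp, no condition is added.} Both of our models will use the threshold adopted in~\cite{FMST}, following~\cite{KL}:
\begin{equation}\label{f3}
f_3=\kappa_3S+\frac{k_Y}{8\pi^2}\ln\eta^2(\tau),\qquad\hbox{that is}\qquad g=\eta^{-2k_Y}.
\end{equation}

The rule also shows that tuning is unavoidable when the Yukawas are ordinary forms of the full modular group. In that case all exponents vanish, and eq.~(\ref{rule}) requires $k=0$. For example, the model of~\cite{FMST} has $Y_{ij}=E_{2i+2j}$, where $E_k$ are the Eisenstein series. Keeping the last entry free, one finds $\det Y=(E_4^3-E_6^2)(Y_{33}-E_4^3)$. The allowed shift $Y_{33}=E_{12}+\xi E_4^3$ in one sector gives
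\begin{equation}
\bar\theta=\arg\Big[1-\frac{691}{432000}\,\xi\,j(\tau)\Big]\approx-1.2\,\xi ,
\end{equation}
where $j=E_4^3/\eta^{24}$ has $\Im j\approx770$ at their best-fit point $\tau=-0.286+1.096\,i$. So $|\xi|\lesssim10^{-10}$ is needed.

\subsection{Yukawa couplings: a model with weight one}\label{sec:G2}

The group $\Gamma(2)$ has $N=6$ and three cusps of width 2. Consider the weight-one forms
\begin{equation}
(t_1,t_2,t_3)=(\vt_2^2,\vt_3^2,\vt_4^2),\qquad t_1t_2t_3=4\eta^6 .
\end{equation}
At $i\infty$ they behave as $(4q^{1/4},1,1)$. The full modular group permutes them up to phases, together with the cusps. So each $t_i$ has order $1/2$ at one cusp, a different one for each $i$, and has no other zeros.

Define three characters of $\Gamma(2)$ by $t_i(\gamma\tau)=\Lambda_\gamma\,\chi_i(\gamma)\,t_i(\tau)$. Eq.~(\ref{jacobi}) gives $\chi_1\chi_2\chi_3=1$. The ratios $t_i^2/t_j^2$ are invariant, so $\psi\equiv\chi_i^2$ does not depend on $i$, and $\psi^3=1$. We give all quarks the same weight, with characters
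\begin{equation}\label{charges2}
k_{Q_i}=k_{U^c_i}=k_{D^c_i}=\tfrac12,\qquad \rho_{Q_i}=\rho_{U^c_i}=\chi_i,\qquad\rho_{D^c_i}=\psi^{-1}.
\end{equation}
All Yukawas have weight one, and eq.~(\ref{Ytr}) determines them.
\begin{itemize}
\item $Y^d_{ij}$ transforms as $t_j$. The ratio $Y^d_{ij}/t_j$ is invariant, with integer orders $\ge-1/2$ at the cusps. So it has no poles, and is constant.
\item For $i\ne j$, $Y^u_{ij}$ transforms as the remaining form $t_k$, with $k\neq i,j$. It is proportional to $t_k$ for the same reason.
\item $Y^u_{ii}$ transforms as $t_1t_2t_3/t_i^2$, so it has exponent $1/2$ at all three cusps. The sum $3/2$ exceeds $kN/12=1/2$, and eq.~(\ref{valence}) forces $Y^u_{ii}=0$.
\end{itemize}
The most general Yukawa matrices therefore are
\begin{equation}\label{Y2}
Y^u=\begin{pmatrix}0&u_{12}\vt_4^2&u_{13}\vt_3^2\\ u_{21}\vt_4^2&0&u_{23}\vt_2^2\\ u_{31}\vt_3^2&u_{32}\vt_2^2&0\end{pmatrix},\qquad
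Y^d=\begin{pmatrix}d_{11}\vt_2^2&d_{12}\vt_3^2&d_{13}\vt_4^2\\ d_{21}\vt_2^2&d_{22}\vt_3^2&d_{23}\vt_4^2\\ d_{31}\vt_2^2&d_{32}\vt_3^2&d_{33}\vt_4^2\end{pmatrix},
\end{equation}
with real matrices $u$ and $d$, where $u_{ii}=0$. Each sector has $\nu_\ell=1/2$ at each cusp and obeys the rule. Explicitly,
\begin{equation}
\det Y^u=4\eta^6\det u,\qquad\det Y^d=4\eta^6\det d .
\end{equation}
Eq.~(\ref{f3}) with $k_Y=6$ cancels the anomaly, and gives
\begin{equation}
A=16\,e^{-8\pi^2\kappa_3S}\det u\,\det d .
\end{equation}
So $\bar\theta=0$ for every $\tau$, on the whole open set of couplings where $\det u\det d>0$.

With three cusps, eq.~(\ref{f3}) is a discrete choice. The other solutions of the anomaly condition multiply $g$ by $\prod_it_i^{2n_i}$, with integers $n_i$ summing to zero. Eq.~(\ref{f3}) is the only one that treats the three cusps equally, as the charges in eq.~(\ref{charges2}) do.

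This choice can be enforced. The quarks fill representations of the full modular group: $Q$ and $U^c$ are triplets transforming like $t_i/\eta^2$, and the $D^c_i$ are singlets transforming like $E_4/\eta^8$. Suppose that the full group is broken to $\Gamma(2)$ by CP-even expectation values, which can be switched off without crossing a singularity of $f_3$. The $n_i$ are winding numbers, so they do not change along this path. At the symmetric point they are equal, and hence zero.

\subsection{Yukawa couplings: a model with one cusp}\label{sec:G3}

No choice of threshold is needed if $\Gamma$ has one cusp. The function
\begin{equation}
z=E_4/\eta^8=q^{-1/3}(1+248q+\cdots),\qquad z^3=j,
\end{equation}
is invariant under $\tau\to-1/\tau$, and is multiplied by $e^{-2\pi i/3}$ under $\tau\to\tau+1$. It is therefore invariant under a normal sub-group of index 3, known as $\Gamma^3$, with a single cusp of width 3. Since $z^3=j$, the function $z$ takes each value once on the modular curve of $\Gamma^3$.

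All zeros of $z^3-1728=E_6^2/\eta^{24}$ are double. The same then holds for its factor $z-12$, which vanishes on the $\Gamma^3$ orbit of $\tau=i$. So
\begin{equation}
x=\sqrt{z-12}=q^{-1/6}(1-6q^{1/3}-18q^{2/3}+\cdots)
\end{equation}
is holomorphic, and transforms with a sign character $\epsilon$. Its zero at $i$ is simple, so $\epsilon=-1$ for $\tau\to-1/\tau$. Any form with character $\epsilon$ must thus vanish at $i$, and is divisible by $x$. It follows that the forms of weight $k$ are
\begin{equation}
\begin{array}{lll}
\eta^{2k}P(z),&\deg P\le k/4,&\hbox{for the trivial character},\\
\eta^{2k}xP(z),&\deg P\le(k-2)/4,&\hbox{for the character }\epsilon,
\end{array}
\end{equation}
where $P$ is a polynomial whose degree is bounded by holomorphy at the cusp. At weight 1 the only form is $\eta^2$. At weight 2 there are $\eta^4$ and $\eta^4x$.

We assign $\epsilon$ to $Q_1,U^c_1,D^c_1$, the trivial character to the other quarks, and the weights
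\begin{equation}
k_{Q}=(\tfrac12,\tfrac12,\tfrac12),\qquad k_{U^c}=(\tfrac32,\tfrac12,\tfrac12),\qquad k_{D^c}=(\tfrac12,\tfrac32,\tfrac32).
\end{equation}
The most general Yukawa matrices are
\begin{equation}\label{Y3}
Y^u=\begin{pmatrix}u_{11}\eta^4&u_{12}\eta^4x&u_{13}\eta^4x\\0&u_{22}\eta^2&u_{23}\eta^2\\0&u_{32}\eta^2&u_{33}\eta^2\end{pmatrix},\qquad
Y^d=\begin{pmatrix}d_{11}\eta^2&0&0\\ d_{21}\eta^4x&d_{22}\eta^4&d_{23}\eta^4\\ d_{31}\eta^4x&d_{32}\eta^4&d_{33}\eta^4\end{pmatrix}.
\end{equation}
Block-triangular textures also arise for constant $f_3$, where the up and down sectors must have the same pattern~\cite{PP,FPST}. Here the patterns are opposite, and this makes the phase of $x$ physical. The determinants are $\eta^8\det u$ and $\eta^{10}\det d$. Assumption 2 and anomaly cancellation now imply eq.~(\ref{f3}) with $k_Y=9$, up to a real constant in $g$. Again $A\propto\det u\det d$ is a real constant for all couplings.

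\subsection{Fitting quarks}\label{sec:fit}

In both models the Yukawas factorise as $Y^u=L_u\,u\,R_u$ and $Y^d=L_d\,d\,R_d$, with diagonal complex matrices $L_q,R_q$. The factors acting on $Q$ are
\begin{equation}
R_d=R_u^{-1}=\diag(t_1,t_2,t_3)\quad\hbox{for }\Gamma(2),\qquad
R_d=R_u^{-1}=\diag(x,1,1)\quad\hbox{for }\Gamma^3 .
\end{equation}
We absorb into $u$ and $d$ the absolute values of $L_q,R_q$ and the positive factors that make the kinetic terms canonical. This preserves their zeros. After rephasing $Q$, the matrices $\mathcal H_q=Y^{q\dagger}Y^q$ become
\begin{equation}\label{H}
\mathcal H_d=d^Td,\qquad \mathcal H_u=P^\dagger\,u^Tu\,P,
\end{equation}
where the diagonal matrix $P$ contains the phases of $R_uR_d^{-1}$. The phase multiplying the 12 entry of $\mathcal H_u$ is
\begin{equation}\label{phi}
\varphi=\arg\frac{\vt_2^4}{\vt_3^4}\quad\hbox{for }\Gamma(2),\qquad \varphi=\arg(z-12)\quad\hbox{for }\Gamma^3 .
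\end{equation}
The fit can be done in closed form. {\em Take any six non-zero quark masses, and any CKM matrix $V$ with Jarlskog invariant $J\ne0$. Both models reproduce them exactly, with $\bar\theta=0$, provided that for at least one row $r$}
\begin{equation}\label{fit}
|\sin\varphi|\ \ge\ s_r\equiv\frac{2|J|}{|V_{r1}V_{r2}V_{r3}|}.
\end{equation}

We first identify a set of matrices that both models can produce. Triangular matrices $d$ are allowed in both, so $d^Td$ can be any real positive matrix, by the Cholesky decomposition. Similarly, $u^Tu$ can be any real positive matrix with vanishing 13 and 23 entries. For $\Gamma^3$ one takes a triangular $u$. For $\Gamma(2)$ one keeps only $u_{21},u_{31},u_{32},u_{13}$, obtaining
\begin{equation}
u^Tu=\begin{pmatrix}u_{21}^2+u_{31}^2&u_{31}u_{32}&0\\u_{31}u_{32}&u_{32}^2&0\\0&0&u_{13}^2\end{pmatrix}.
\end{equation}
So we need a basis for $Q$ in which $\mathcal H_d$ is real, and $\mathcal H_u$ is block diagonal with $(\mathcal H_u)_{12}\in e^{i\varphi}\,\mathbb R$.

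Start from the basis where $\mathcal H_d$ is diagonal. The eigenvectors of $\mathcal H_u$ are the conjugated rows of $V$. Rephase the down quarks so that the eigenvector $n$ given by the row $r$ is real, and complete it to a real orthonormal basis $(e_1,e_2,n)$. In this basis $\mathcal H_d$ is real and $\mathcal H_u$ is block diagonal. Let $m_1^2,m_2^2$ be the other two eigenvalues of $\mathcal H_u$, and let $v=w_1e_1+w_2e_2$ be the unit eigenvector for $m_1^2$. The $2\times2$ block is
\begin{equation}
\frac{m_1^2+m_2^2}{2}+\frac{m_1^2-m_2^2}{2}\;\vec b\cdot\vec\sigma,\qquad \vec b=w^\dagger\vec\sigma\,w,\qquad|\vec b\,|=1,
\end{equation}
with $\vec\sigma$ the Pauli matrices. Its 12 entry is proportional to $b_1-ib_2$.

The component $b_2=2\,\Im(w_1^*w_2)$ is fixed by $J$. Indeed $\Im(v_1^*v_2)=\frac12b_2\,(e_1\times e_2)_3=\pm\frac12b_2n_3$, so that
\begin{equation}
|J|=|n_1n_2\,\Im(v_1^*v_2)|=\tfrac12|b_2|\,|n_1n_2n_3|,\qquad\hbox{that is}\qquad|b_2|=s_r .
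\end{equation}
We can still rotate $e_1,e_2$ into each other. This keeps $\mathcal H_d$ real, leaves $b_2$ unchanged and rotates $(b_1,b_3)$. So $b_1$ can take any value with $b_1^2\le1-b_2^2$. The desired phase is obtained for $b_1=-b_2\cot\varphi$, which lies in this range exactly when $|b_2|\le|\sin\varphi|$. This is eq.~(\ref{fit}).

Finally, flipping the sign of one row of $d$ reverses the sign of $A$ without changing $\mathcal H_d$. So we can take $A>0$, which completes the proof. The decomposition used here is a variant, with prescribed phase, of those of Fritzsch and Xing~\cite{FX}.

\medskip
In the standard parametrisation $s_u=\sin2\theta_{23}\,|\sin\delta|$. The central values at the unification scale used in~\cite{FMST,AM} are $\sin^2\theta_{12}=5.08\times10^{-2}$, $\sin^2\theta_{13}=1.22\times10^{-5}$, $\sin^2\theta_{23}=1.61\times10^{-3}$ and $\delta=0.385\,\pi$. They give
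\begin{equation}
s_u\approx0.075,\qquad s_c\approx0.0065,\qquad s_t\approx0.17 .
\end{equation}
So the data are reproduced at every $\tau$ with $|\sin\varphi|\ge0.007$. Two points will be important.
\begin{itemize}
\item For $\Gamma(2)$, set $\lambda=\vt_2^4/\vt_3^4$. Then $E_4=\vt_3^8(1-\lambda+\lambda^2)$, which vanishes at $\omega$ and at all its images under the full modular group. At all these points $\lambda=e^{\pm i\pi/3}$, and $|\sin\varphi|=\sqrt3/2$.
\item For $\Gamma^3$, at $\tau=\pm1+i$ one has $z=12\,e^{\mp2\pi i/3}$, and $|\sin\varphi|=1/2$.
\end{itemize}
At these points eq.~(\ref{fit}) holds for all three rows, with a wide margin.

\subsection{Fitting leptons}

Leptons do not enter $A$. The simplest extension gives $L_i,E^c_i,N^c_i$ the charges of $Q_i,U^c_i,D^c_i$, and conserves $B-L$, so that neutrinos have Dirac masses. Eq.~(\ref{fit}) then applies to the PMNS matrix. The central values for normal ordering listed in~\cite{FMST} give $s_\mu\approx0.27$. So both models also reproduce the lepton masses, angles and phase, at the same two points.

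The characters add no electroweak anomaly. For $\Gamma(2)$ their product over generations is 1 for each species. For $\Gamma^3$ they act as a sign on one complete generation. Thresholds of the form of eq.~(\ref{f3}) therefore suffice for $f_{1,2}$ too.

\section{Theories with local supersymmetry}\label{sec:local}

We set the reduced Planck mass to 1, and adopt the hidden sector considered in~\cite{FMST}:
\begin{equation}\label{sugra}
K=K_S(S,\bar S)-k_W\ln y+\cdots,\qquad W=\frac{\Omega(S)}{\eta^{2k_W}(\tau)}+\cdots,\qquad k_W>0 .
\end{equation}
The super-potential transforms as $W\to\Lambda_\gamma^{-k_W}W$. Raising each quark weight by $k_W/2$ leaves eq.s~(\ref{Y2}) and (\ref{Y3}) unchanged. The anomaly condition shifts the threshold to $g=\eta^{-2k_Y-6k_W}$.

The QCD angle now includes three times the phase of the gluino mass $M_3$. If $M_3$ has the phase of $\bar W$, then~\cite{FMST}
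\begin{equation}\label{Asugra}
\bar\theta=\arg\big[e^{-8\pi^2f_3}\,W^{-3}\det Y^u\det Y^d\big]=\arg\big[e^{-8\pi^2\kappa_3S}\,\Omega(S)^{-3}\det u\,\det d\big],
\end{equation}
and $\tau$ again drops out. The condition on $M_3$ holds if a real dilaton is the only source of supersymmetry breaking. We now check whether this is compatible with a CKM phase.

\subsection{The full modular group}

Using $\eta'/\eta=i\pi E_2/12$, eq.~(\ref{sugra}) gives
\begin{equation}
\frac{D_\tau W}{W}=-\frac{i\pi k_W}{6}\,\hat E_2,\qquad\hat E_2=1-24\sum_{n\ge1}\sigma_1(n)q^n-\frac{6}{\pi y},
\end{equation}
where $\sigma_1(n)$ is the sum of the divisors of $n$. So $F^\tau$ vanishes only at the zeros of $\hat E_2$. This function has weight 2, so it vanishes at $i$, at $\omega$ and at their images.

In the fundamental domain of the full group $|q|\le e^{-\pi\sqrt3}<0.0044$. From $|\sin n\alpha|\le n|\sin\alpha|$ and $\sigma_1(n)\le n^2$ we get
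\begin{equation}
|\Im\hat E_2|\ge24\,|q|\,|\sin(2\pi\Re\tau)|\Big(1-\sum_{n\ge2}n^3|q|^{n-1}\Big)\ge23\,|q|\,|\sin(2\pi\Re\tau)| .
\end{equation}
Thus $F^\tau=0$ requires $\Re\tau=0$ or $\pm1/2$, where CP is conserved~\cite{Dent,NPPT}. {\em With full modular invariance and the hidden sector of eq.~(\ref{sugra}), $F^\tau=0$ implies $J=0$, whatever the weights and representations of the quarks.}

\subsection{The vacuum for the two sub-groups}

At vanishing matter fields the tree-level potential has the well-known form~\cite{Cvetic,LRW}
\begin{equation}\label{V}
V=\frac{1}{(y|\eta|^4)^{k_W}}\Big[V_S+\frac{\pi^2k_W}{36}\,e^{K_S}|\Omega|^2\,y^2|\hat E_2|^2\Big],\qquad
V_S=e^{K_S}\big(K^{S\bar S}|D_S\Omega|^2-3|\Omega|^2\big).
\end{equation}
We assume that the dilaton is stabilised with small non-negative energy. More precisely, $V_S$ has a local minimum at a real $S_0$, with $\Omega(S_0)\ne0$ and $0\le V_S(S_0)\ll e^{K_S}|\Omega|^2$. In what follows $S$ stays near $S_0$.

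\paragraph{The weight-one model.}
The function $y|\eta|^4$ attains its maximum precisely on the orbit of $\omega$~\cite{OPS}, where also $\hat E_2=0$. Both terms in eq.~(\ref{V}) are therefore minimised at $S=S_0$, $\tau=\omega$. If $V_S(S_0)>0$, no other $\tau$ outside this orbit reaches the same energy. Under $\Gamma(2)$ the orbit splits into two vacua, $\lambda=e^{\pm i\pi/3}$, exchanged by CP. So {\em the lowest vacua break CP, have $F^\tau=0$, and can reproduce the quark data with $\bar\theta=0$.}

This holds at tree level. Corrections to the potential that respect only $\Gamma(2)$ can displace $\tau$. This would leave the phase of the last bracket in eq.~(\ref{Asugra}) unchanged, but would induce some $F^\tau$.

\paragraph{The one-cusp model.}
The identity $E_2'=i\pi(E_2^2-E_4)/6$ gives, near any zero $\tau_0$ of $\hat E_2$,
\begin{equation}
\hat E_2\simeq-\frac{i\pi}{6}E_4(\tau_0)\,\delta\tau+\frac{6i}{\pi y^2}\,\delta\bar\tau .
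\end{equation}
At $\tau_0=\pm1+i$ one has $y=2$ and $E_4>1$, so $\pi E_4/6>3/(2\pi)$ and the two coefficients differ in absolute value. Then $|\hat E_2|^2$ is bounded below by a positive multiple of $|\delta\tau|^2$. The prefactor in eq.~(\ref{V}) is stationary at $\tau_0$. So these two CP-conjugate points are local minima for small enough $V_S(S_0)$.

These vacua are protected by symmetry. Since $\Gamma^3$ is normal, it contains the order-two element that fixes $\tau_0$. This element acts as $\zeta\to-\zeta$ on the coordinate $\zeta=(\tau-\tau_0)/(\tau-\bar\tau_0)$, and leaves $S$ invariant. At vanishing matter fields, any invariant K\"ahler function $G=K+\ln|W|^2$ and any invariant potential are thus even in $\zeta$. At $\zeta=0$ this implies
\begin{equation}
G_\zeta=G_{\zeta\bar S}=0,\qquad F^\tau=0,\qquad\partial_\zeta V=0 .
\end{equation}
So {\em no correction that respects $\Gamma^3$ can shift the CP-violating extremum or generate $F^\tau$.}

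The unbroken $\mathbb Z_2$ does not restrict the Yukawas. At the fixed point $\Lambda_\gamma=1$, and $\epsilon=+1$ because $x(\tau_0)\ne0$, so all quarks are neutral. So is $W$. This is why the gravitino mass does not force $\tau$ away from the fixed point, as it does in~\cite{LRS}, where $W$ carries no multiplier.

\paragraph{Soft terms.}
In both vacua $F^S$ is a real multiple of $\bar W$, and the matter metric and the Yukawas do not depend on $S$. The tree-level scalar masses are then universal, and the trilinear terms are proportional to the Yukawas. Gaugino masses and trilinear coefficients have the phase of $\bar W$, up to signs. A term $\mu\propto\eta^{-2k_W}$ with real coefficient makes the Higgs mixing, proportional to $\bar W\mu$, real. The conditions on $M_3$ and on the Higgs phases are therefore met at tree level. Ref.~\cite{LRS} observed that $\Omega\propto e^{-8\pi^2\kappa_3S/3}$ also removes $S$ from $\bar\theta$. Eq.~(\ref{Asugra}) shows that this option remains available here.

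\section{Conclusions}

We have extended the modular solution to the strong CP problem with positive weights and threshold corrections~\cite{FMST,LRS} to modular sub-groups. Eq.~(\ref{rule}) ensures that the Yukawa determinant has no zeros away from the cusps, for all couplings. The gauge kinetic function cancels it if the integers in eq.~(\ref{nl}) vanish, which is automatic for one cusp.

The matrices in eq.s~(\ref{Y2}) and (\ref{Y3}) are the most general ones allowed by their symmetries, and they reproduce all quark masses and mixings with $\bar\theta=0$. To our knowledge they are the first with positive weights that do so without tuning and with a diagonal K\"ahler metric. The first model uses only theta functions of weight one. In the second, the symmetry fixes the threshold and protects the vacuum. In both, CP is broken at a minimum of the standard potential with $F^\tau=0$.

Several questions remain open. The models have 15 and 14 real quark couplings, so they accommodate the mass hierarchies without explaining them. We have not derived the charges from a string compactification, and we assumed that the dilaton is stabilised at a real value. We have not computed loop corrections to $\bar\theta$ from supersymmetry breaking. As in the earlier models, they depend on the scale and mechanism of its mediation~\cite{HS,FST}.

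\end{document}
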